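\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}

\title{Q-learning with summable exploration\\ converges in generic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I consider independent Q-learning algorithms with constant learning rates and summable exploration, as in the pricing experiments of Calvano et al.\ (2020). These experiments come with no guarantee that the algorithms converge. I prove that they do in every finite game with deterministic transitions, for an open set of payoffs and learning parameters of full measure. With probability one, and from any initial Q-values, the strategies stop changing and play enters a cycle. The result allows any number of players and any bounded memory, and it applies to logit price competition. It cannot be extended to all parameters, even when payoffs have no ties. I then turn to stochastic games. For generic parameters, the frequency of strategy changes tends to zero and the usual stopping rule is met almost surely. If payoffs are also subject to bounded nondegenerate noise, the strategies again stop changing.
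\end{abstract}

\section{Introduction}
Much of the evidence on algorithmic collusion comes from one experimental design. Each firm runs a Q-learning algorithm that conditions on recent prices, learns at a constant rate, and explores with a probability that decays exponentially. The experimenter waits until the strategies have converged, and then studies their prices and their responses to deviations. The design presupposes that there is a limit to wait for. This paper proves that there is one, for almost all values of the parameters.

Calvano et al.\ (2020) \cite{calvano}, whose design this is, point out that no theorem guarantees convergence. Each algorithm is part of the environment of the others, so the single-agent theorem of Watkins and Dayan (1992) \cite{watkins} does not apply. They therefore check convergence after the fact, and stop a session once the greedy strategies have been constant for $100{,}000$ periods. The guarantees obtained since then require the algorithms to start near an equilibrium, concern particular games, or rely on the rounding of Q-values to a finite grid. To my knowledge, it has remained open whether the learning process itself converges from arbitrary initial conditions.

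I give three results. First, in games with deterministic transitions, which include repeated games with bounded memory, the algorithms converge almost surely for an open set of parameters of full measure (Theorem \ref{thm:det}). Second, with arbitrary transitions and generic parameters, they switch actions $o(T)$ times in $T$ periods, so that the stopping rule is always met (Theorem \ref{thm:density}). Third, with arbitrary transitions and noisy payoffs, they converge for all learning rates and discount factors and almost all payoffs (Theorem \ref{thm:noise}). None of these results assumes a zero-sum, potential or symmetric structure.

The reason for convergence is the following. Once exploration has stopped, an action is abandoned only when its Q-value falls to the second highest value of its row or below. The amounts by which it undershoots have a finite sum. If switches went on forever, Q-values would therefore have to land more and more exactly on fixed levels. In the limit, these landings form an infinite system of linear equations in the payoffs. I show that the system has no solution for generic payoffs when the discount factor is small. A rank argument then carries this conclusion to all but countably many discount factors.

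Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} sets up the model. Section \ref{sec:det} treats deterministic games, Section \ref{sec:random} treats random environments, and Section \ref{sec:conc} says what remains open. Proofs that are not in the text are in the appendices.

\section{Related literature}\label{sec:lit}
Convergence theorems for independent learners usually restrict the game and modify the algorithm. Leslie and Collins (2005) \cite{leslie} and Sayin et al.\ (2021) \cite{sayin} use smoothed choices and normalized, decreasing learning rates, in classes such as zero-sum games. Arslan and Y\"uksel (2017) \cite{arslan} hold strategies fixed during long exploration phases, in weakly acyclic games. These papers obtain convergence to equilibrium or approximate equilibrium, which is more than I claim. For ordinary Q-learning with persistent exploration, Wunder et al.\ (2010) \cite{wunder} and Banchio and Mantegazza (2022) \cite{banchio} find lasting oscillations in the prisoner's dilemma.

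For repeated games with memory, Askenazi-Golan et al.\ (2024) \cite{askenazi} prove a local result. If the Q-values start near those of a strict subgame-perfect equilibrium and the learning rates are small, the algorithms keep to that equilibrium with high probability. Bertrand et al.\ (2025) \cite{bertrand} show that cooperation can be learned under self-play in the prisoner's dilemma. The results below hold with probability one, from every initial condition, and for learning rates of any size.

The closest work studies greedy play directly. Sarin and Vahid (1999) \cite{sarin} consider a single memoryless decision maker and relate her long-run choice to the worst payoffs of her actions. Worst-case values play a similar part in my proof of Theorem \ref{thm:noise}. Conjeaud (2023) \cite{conjeaud} observes, in the proof of his Proposition 3, that the second highest Q-value of a memoryless greedy learner never increases. He uses this to bound average payoffs in social dilemmas. Lemma \ref{lem:budget} below is a quantitative version of his observation, for learners with memory who may explore.

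Xu and Zhao (2024) \cite{xu} restrict Q-values to a finite grid and show that, in Bertrand-style games without memory, the recurrent states of greedy play are absorbing. Liu et al.\ (2026) \cite{liu} study the prisoner's dilemma with one period of memory, also on a finite grid. Their Lemma 2 uses the same monotonicity, row by row, to show that greedy strategies are constant on recurrent classes. That argument is not specific to the prisoner's dilemma: on a finite grid, rounding must eventually stop the switches. However, the bound it gives grows with the precision, and its conclusion can fail for the exact recursion (Example 3 below). I treat the exact recursion. I also obtain a bound on the number of switches that holds uniformly over all sufficiently precise implementations (Proposition \ref{prop:bound}).

Finally, Gaiv\~ao and Pires (2024) \cite{gaivao} give criteria under which almost every member of a family of piecewise contractions is asymptotically periodic. Theorem \ref{thm:det} is in the same spirit. Greedy Q-learning is not a piecewise contraction, however, since each period leaves all but one entry of each table unchanged.

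\section{The model}\label{sec:model}
\subsection{The game}
There are $n$ players and a finite set $S$ of states. Player $i$ has a finite action set $A_i$ with at least two elements, and $A=\prod_i A_i$. In state $s$ she observes $o_i(s)$, an element of a finite set $O_i$. If the profile $a\in A$ is played, the next state is $s'$ with probability $P(s'\mid s,a)$. The game is \textit{deterministic} if all these probabilities are $0$ or $1$.

An \textit{outcome} is a triple $x=(s,a,s')$ with $P(s'\mid s,a)>0$, and $X$ is the set of outcomes. I say that player $i$ observes $o_i(s)$ and plays $a_i$ at $x$. Her payoff is $u_i(x)$. A \textit{strategy} is a map $\sigma_i:O_i\to A_i$.

A \textit{label} for player $i$ is a function on $X$ that depends only on $a_i$ and gives different values to different actions. I take $u_i$ in a linear space $U_i\subseteq\R^X$, and assume only that $U_i$ contains a label.

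\textbf{Example 1 (repeated games).} With $k\ge0$ periods of memory, $S=A^k$ and the state records the last $k$ profiles. Each player may see all of this record, part of it, or none of it. The game is deterministic, and $U_i$ can be taken to be the space of functions of the current profile.

\textbf{Example 2 (logit price competition).} In the model of \cite{calvano}, each firm sees the last $k$ price profiles and chooses $p_i$ from a finite grid. Its profit is
\begin{equation}\label{eq:logit}
u_i(p)=(p_i-c_i)\,\frac{e^{(\omega_i-p_i)/\mu}}{e^{\omega_0/\mu}+\sum_{j=1}^n e^{(\omega_j-p_j)/\mu}},
\end{equation}
where $c_i$ is its marginal cost, the $\omega_j$ are quality indices, and $\mu>0$ measures differentiation.

\subsection{Q-learning}
\subsubsection*{Update rule}
Player $i$ has a learning rate $\alpha_i\in(0,1]$, a discount factor $\gamma_i\in[0,1)$ and a table $Q^i_t\in\R^{O_i\times A_i}$. I drop the index $i$ when only one player is concerned. Let $V_t(o)=\max_b Q_t(o,b)$, and let $m_t(o)$ be the second highest entry of row $o$, counted with multiplicity. Suppose that the outcome of period $t$ is $x_t$, at which the player observes $o_t$ and plays $a_t$. Then
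\begin{equation}\label{eq:update}
Q_{t+1}(o_t,a_t)=(1-\alpha)Q_t(o_t,a_t)+\alpha\big[u(x_t)+\gamma V_t(o_{t+1})\big],
\end{equation}
and the other entries do not change. The parameter $\theta=(\alpha_i,\gamma_i,u_i)_i$ ranges over
\[
\Theta=\prod_{i=1}^n\big((0,1]\times[0,1)\times U_i\big).
\]

\subsubsection*{Initial conditions}
The initial state and tables are arbitrary. All norms are supremum norms. If $B\ge\|Q_0\|$ and $B\ge\|u\|/(1-\gamma)$, then \eqref{eq:update} gives $\|Q_t\|\le B$ for all $t$.

\subsubsection*{Exploration policy}
Let $g_t=V_t(o_t)-Q_t(o_t,a_t)\ge0$ be the estimated value that the player gives up in period $t$. Exploration is \textit{summable} if $\sum_{i,t}g^i_t<\infty$ almost surely. Two standard policies have this property.

The \textit{greedy strategy} selects in each row the first maximizer, in some fixed order of the actions. Under the \textit{$\varepsilon$-greedy policy}, the players independently explore with probability $\varepsilon_t$, in which case they draw an action uniformly. Otherwise they use their greedy strategies. If $\sum_t\varepsilon_t<\infty$, there are almost surely finitely many explorations. The schedule of \cite{calvano} is $\varepsilon_t=e^{-\beta t}$ with $\beta>0$.

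Under the \textit{Boltzmann policy}, action $b$ has probability proportional to $e^{Q_t(o_t,b)/\vartheta_t}$. An action that gives up $g$ has probability at most $e^{-g/\vartheta_t}$, so $\mathbb{E}[g^i_t]\le|A_i|\vartheta_t$. Exploration is thus summable if $\sum_t\vartheta_t<\infty$.

\subsection{Convergence}
\begin{definition}
A player \emph{switches at $o$} in period $t$ if she observes $o$, has observed it before, and plays a different action from the one she played the previous time. A period in which some player switches is a \emph{switch}. The algorithms \emph{converge} if there are finitely many switches.
\end{definition}
Convergence means that play eventually follows a fixed strategy profile. When nobody explores, a change of the greedy action in a row produces a switch at the next visit to that row, if there is one. So in an interval without exploration,
\begin{equation}\label{eq:changes}
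\#\{\text{periods in which a greedy strategy changes}\}\le n\cdot\#\{\text{switches}\}+\sum_i|O_i|.
\end{equation}
For $\varepsilon$-greedy algorithms with $\sum_t\varepsilon_t<\infty$, convergence is therefore almost surely equivalent to the greedy strategies being eventually constant. It can fail.

\textbf{Example 3 (a perpetual cycle).} Two memoryless players with $\alpha=1/2$ and $\gamma=0$ play the following game without exploring.
\[
\begin{array}{c|cc}
 & \mathsf L & \mathsf R\\ \hline
\mathsf U & 2,\,-2 & -1,\,2\\
\mathsf D & -2,\,4 & 4,\,-1
\end{array}
\]
Let $c>0$ and start from the Q-values $(2c,c)$ for $(\mathsf U,\mathsf D)$ and $(2+c,c)$ for $(\mathsf L,\mathsf R)$. The first four periods give:
\[
\begin{array}{c|cc}
\text{profile played} & \text{new values of }(\mathsf U,\mathsf D) & \text{new values of }(\mathsf L,\mathsf R)\\ \hline
\mathsf{UL} & (1+c,\ c) & (c/2,\ c)\\
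\mathsf{UR} & (c/2,\ c) & (c/2,\ 1+c/2)\\
\mathsf{DR} & (c/2,\ 2+c/2) & (c/2,\ c/4)\\
\mathsf{DL} & (c/2,\ c/4) & (2+c/4,\ c/4)
\end{array}
\]
The last line is the initial condition with $c/4$ in place of $c$. Hence neither the actions nor the tables converge, although each player has four distinct payoffs and no tie ever occurs.

In this example, the two payoffs that an action receives in succession would take a Q-value of $0$ exactly back to $0$. The next section shows that a failure of convergence always requires a coincidence of this kind.

\section{Convergence in deterministic games}\label{sec:det}
\begin{theorem}\label{thm:det}
Let the game be deterministic. There is an open set $\Theta^*\subseteq\Theta$, whose complement has Lebesgue measure zero, with the following property. For every $\theta\in\Theta^*$, every initial state, all initial tables and every policy with summable exploration, the algorithms converge almost surely and play enters a cycle.

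If every player observes the state, the tables converge as well. At each state of the cycle, the Q-value of the action played then tends to the discounted payoff of following the cycle from that state.
\end{theorem}

The proof is path by path, and it helps to allow errors in the updates. A \textit{path} is a sequence of outcomes, each of which starts at the state where the previous one ends. A \textit{$(B,G,\zeta)$-run} is a finite or infinite path, together with tables for all the players, such that:
\begin{itemize}
\item all entries lie in $[-B,B]$, and $\sum_{i,t}g^i_t\le G$;
\item in each period, each player changes only the entry $(o_t,a_t)$, and stores there a value $q_t$ within $\zeta$ of the right-hand side of \eqref{eq:update}.
\end{itemize}

Fix a player and put $\rho=1-\alpha(1-\gamma)<1$. For an outcome $x$ that leads from her observation $o$ to her observation $o'$, let $F_x:\R^O\to\R^O$ be the map that changes only coordinate $o$, by
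\[
(F_xV)(o)=(1-\alpha)V(o)+\alpha\big[u(x)+\gamma V(o')\big].
\]
For a finite path $w$, let $F_w$ be the composition of these maps in the order of play. Finally, define the \textit{undershoot} $d_t=V_{t+1}(o_t)-q_t\ge0$, and put $e_t=g_t+d_t$.

\begin{lemma}\label{lem:budget}
In a $(B,G,\zeta)$-run, the following hold for each player $i$.
\begin{enumerate}
\item[(a)] $\sum_t e_t\le 2G+2B|O_i||A_i|$.
\item[(b)] $\|m_{t+1}-m_t\|\le e_t$.
\item[(c)] If she switches at $o$ in period $t$, and $t'$ is her previous visit to $o$, then $|V_t(o)-m_t(o)|\le e_{t'}+e_t$.
\item[(d)] For all $t'<t$, $\ \|V_t-F_{x_{t'}\dots x_{t-1}}V_{t'}\|\le\zeta/(1-\rho)+e_{t'}+\dots+e_{t-1}$.
\end{enumerate}
\end{lemma}

By (a), a long run contains long intervals over which the sum of the $e_t$ is small. In such an interval the row maxima follow the affine maps $F_x$, and all the switches in one row occur at nearly the same level. The time between two switches need not be bounded, since play can circle for long before a value reaches that level. I therefore add a symbol for circling infinitely often.

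A \textit{loop} is a nonempty finite path that ends at the state where it starts. A \textit{word} is a finite sequence of outcomes and symbols $y^\infty$, with $y$ a loop, each of which starts at the state where the previous one ends. The outcomes of $y$ count as outcomes of the word. Let $O(w)$ be the set of observations that the player makes at the outcomes of $w$.

\begin{lemma}\label{lem:maps}
\begin{enumerate}
\item[(a)] For every loop $y$, the iterates of $F_y$ converge pointwise to a map $F_{y^\infty}$. This map replaces the coordinates in $O(y)$ by the unique fixed point of $F_y$ on $\R^{O(y)}$, and leaves the others unchanged. Thus $F_w$ is defined, and nonexpansive, for every word $w$.
\item[(b)] For fixed $\alpha$, the vector $F_wV$ is linear in $(V,u)$. Its coefficients are rational functions of $\gamma$ with no pole in $[0,1)$.
\item[(c)] Let $w_1,w_2,\dots$ be consecutive words. If $o\in O(w_k)$ for infinitely many $k$, then for every $V$,
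\[
\limsup_{k\to\infty}|(F_{w_1\dots w_k}V)(o)|\le\frac{\|u\|}{1-\gamma}.
\]
\end{enumerate}
\end{lemma}

The coincidence behind Example 3 can now be described in general.

\begin{definition}
Fix a player and one of her observations $o$. A \emph{chain at $o$} is an infinite sequence of consecutive words $w_1,w_2,\dots$ such that, for every $k$:
\begin{itemize}
\item $o\in O(w_k)$, and she plays one and the same action $b_k$ at all the outcomes of $w_k$ at which she observes $o$;
\item $b_{k+1}\ne b_k$.
\end{itemize}
Given $\alpha$ and $\gamma$, the payoff function $u$ \emph{balances} the chain if there is $V\in\R^O$ such that
\begin{equation}\label{eq:balance}
(F_{w_1\dots w_k}V)(o)=V(o)\qquad\text{for all }k\ge1.
\end{equation}
The player is \emph{regular} if her payoff function balances no chain. The parameter $\theta$ is regular if every player is.
\end{definition}

A player's regularity does not depend on the parameters of the others. It is also generic.

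\begin{proposition}\label{prop:generic}
In any game, fix a player, her learning rate and a label $h$. There is a countable set $\Gamma\subseteq(0,1)$ with the following property. For $\gamma\notin\Gamma$, the payoff functions for which she is not regular lie in a countable union of linear subspaces of $\R^X$, none of which contains $h$. If she has only one observation, $\Gamma$ can be taken empty.
\end{proposition}

There are uncountably many chains, but the system \eqref{eq:balance} is equivalent to finitely many of its equations, so only countably many subspaces arise. The main point is that they are proper. When $\gamma$ is small, the label balances no chain, because different actions pull $V(o)$ toward different values. When $\gamma$ is large this reasoning breaks down, as continuation values can offset the difference. However, solvability of a finite system is a condition on the ranks of two matrices, and by Lemma \ref{lem:maps}(b) these ranks are the same for all but finitely many $\gamma$.

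The next lemma connects regularity to actual play. A \textit{stretch} of a run is the path from one switch up to, but not including, the next. A \textit{window} is a sequence of consecutive stretches. The \textit{cost} of a set of periods is the sum of $e^i_t$ over these periods and all players. A path is \textit{$L$-simple} if it has length at most $L$, or if it has the form $vy^kz$ with $y$ a loop and $v,y,z$ of length at most $L$.

\begin{lemma}\label{lem:window}
In any game, let $\theta$ be regular, and fix $B$ and integers $L_1,L_2,\dots$ Then there is an integer $r\ge1$ such that the following holds in every $(B,G,1/r)$-run, whatever $G$. If a window has $r$ stretches, and its $j$-th stretch is $L_j$-simple for every $j\le r$, then its cost exceeds $1/r$.
\end{lemma}

Otherwise, a sequence of windows with vanishing costs would converge to a balanced chain. Since the total cost of a run is bounded, the lemma bounds the number of switches.

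\begin{proposition}\label{prop:bound}
Let the game be deterministic and $\theta$ regular. For all $B,G>0$, there are $N$ and $\zeta>0$ such that every $(B,G,\zeta)$-run has at most $N$ switches.
\end{proposition}
\begin{proof}
Within a stretch, each player uses one action at each observation. The outcome is therefore a function of the current state, and the stretch is $|S|$-simple. Take $r$ from Lemma \ref{lem:window} with $L_j=|S|$, and let $\zeta=1/r$. By Lemma \ref{lem:budget}(a), the cost of a run is at most
\begin{equation}\label{eq:C}
C=\sum_i\big(2G+2B|O_i||A_i|\big).
\end{equation}
A run with more than $N=r\lceil rC\rceil$ switches would contain $\lceil rC\rceil$ disjoint windows of $r$ stretches. Their total cost would exceed $C$.
\end{proof}

The same $N$ serves for exact arithmetic and for every rounding scheme with errors at most $\zeta$. A small change of parameters can also be viewed as an error in the updates, and this is why $\Theta^*$ can be taken open.

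\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $\theta$ be regular. Put $B=2+\max_i\|u_i\|/(1-\gamma_i)$, and take $\zeta$ from Proposition \ref{prop:bound} with $G=1$. Choose an open neighborhood of $\theta$ in which every $\theta'$ satisfies two conditions. First, $\|u_i'\|/(1-\gamma_i')<B-1$ for all $i$. Second, on tables bounded by $B$, the right-hand sides of \eqref{eq:update} for $\theta$ and for $\theta'$ differ by at most $\zeta$.

Let $\Theta^*$ be the union of these neighborhoods. Its complement is closed and contains no regular parameter. By Proposition \ref{prop:generic}, for all learning rates and almost all discount factors, the section of this complement in $\prod_iU_i$ is null. By Fubini's theorem the complement is null.

Now let $\theta'$ lie in the neighborhood of a regular $\theta$, and take a realization under $\theta'$ with $\sum_{i,t}g^i_t<\infty$. Its tables are bounded, so $\sum_te^i_t<\infty$ by Lemma \ref{lem:budget}(a). Let $O_i^*$ be the set of observations that player $i$ makes infinitely often. By Lemmas \ref{lem:budget}(d) and \ref{lem:maps}(c), there is a period $T$ from which on she observes only elements of $O_i^*$, and $|V^i_t|\le B-1$ on $O_i^*$. Choose $T$ to work for all players and to satisfy $\sum_i\sum_{t\ge T}g^i_t\le1$.

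From period $T$ on, no entry below $-B$ is played. Raise these entries to $-B$, and set the rows outside $O_i^*$ to zero. This affects none of the later updates and none of the later $g^i_t$. The result is a $(B,1,\zeta)$-run for $\theta$, which has finitely many switches by Proposition \ref{prop:bound}. So play eventually follows a fixed strategy profile. Since the game is deterministic, it enters a cycle.

Suppose finally that the players observe the state. For one player, let $W(s)$ be her discounted payoff from following the cycle from $s$. The vector $W$ is fixed by $F_x$ for every outcome $x$ of the cycle. By Lemmas \ref{lem:maps}(a) and \ref{lem:budget}(d), $V_t\to W$ on the cycle. Since $g_t\to0$, the entries that are played have the same limits. All other entries are eventually constant.
\end{proof}

Logit profits form a null set of payoff functions, so they need a separate argument. It is given in Appendix \ref{app:logit}.

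\begin{corollary}\label{cor:logit}
In Example 2, fix the number of firms, the memory, the price grids, the costs, the qualities and the learning rates. Let the firms have a common discount factor $\gamma$. There is an open set of pairs $(\gamma,\mu)$, of full measure in $[0,1)\times(0,\infty)$, on which the following holds for every $\beta>0$ and every initial condition. With $\varepsilon_t=e^{-\beta t}$, almost surely, the greedy strategies are eventually constant, prices enter a cycle, and the tables converge.
\end{corollary}

The limit need not be an equilibrium. For instance, Theorem \ref{thm:det} implies that memoryless learners generically settle on one action profile, even in a game that has no pure equilibrium. Such games also show that summability is the right condition on $\varepsilon_t$.

\begin{proposition}\label{prop:sharp}
Let memoryless $\varepsilon$-greedy learners with $\gamma_i=0$ repeatedly play a game with no pure Nash equilibrium. If $\sum_t\varepsilon_t=\infty$, the greedy profile almost surely changes infinitely often.
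\end{proposition}

\section{Random environments}\label{sec:random}
\subsection{Random transitions}
When transitions are random, play between two switches need not be periodic. Lemma \ref{lem:window} still applies to short stretches, and this is enough to make switches rare along every path.

\begin{theorem}\label{thm:density}
In any game, let $\theta$ be regular. For all $B,G,\kappa>0$, there are $T_0$ and $\zeta>0$ such that every $(B,G,\zeta)$-run of length $T\ge T_0$ has at most $\kappa T$ switches.
\end{theorem}

\begin{corollary}\label{cor:stop}
In any game, let $\theta$ be regular and let the algorithms be $\varepsilon$-greedy with $\sum_t\varepsilon_t<\infty$. Let $T_K$ be the first time at which the greedy strategies have been constant for $K$ consecutive periods. Then $T_K<\infty$ almost surely. If $\varepsilon_t=e^{-\beta t}$, then $\mathbb{P}(T_K>t)=O(e^{-\beta t})$.
\end{corollary}
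\begin{proof}
Apply Theorem \ref{thm:density} with $\kappa=1/(2nK)$, together with \eqref{eq:changes}. For a large enough constant $D$, any $DK$ consecutive periods without exploration contain fewer than $D$ periods with a change. They therefore contain $K$ consecutive periods with no change. Hence $\mathbb{P}(T_K>t+DK)\le n\sum_{t'\ge t}\varepsilon_{t'}$.
\end{proof}

\subsection{Noisy payoffs}
Now replace $u_i(x_t)$ in \eqref{eq:update} by $u_i(x_t)+\xi^i_t$. Given the past and $x_t=x$, the vector $\xi_t\in\R^n$ has a law $\nu_x$ with compact support. Let $\underline\xi^i(x)$ be the essential infimum of its $i$-th coordinate.

\begin{assumption}\label{ass:noise}
For every outcome $x$, $\ \nu_x\big(\xi^i>\underline\xi^i(x)\text{ for all }i\big)>0$.
\end{assumption}

The noise can be arbitrarily small. The assumption holds if its coordinates have no atoms, or if they are independent and not constant. It also holds if they are strictly increasing functions of one nonconstant shock, such as a demand shock.

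\begin{theorem}\label{thm:noise}
In any game, suppose that Assumption \ref{ass:noise} holds and that each $U_i$ contains all functions of player $i$'s own observation and action. Fix any learning rates and discount factors. For almost every $u\in\prod_iU_i$, $\varepsilon$-greedy algorithms with $\sum_t\varepsilon_t<\infty$ converge almost surely, from every initial state and all initial tables.
\end{theorem}

The proof attaches to each row and each action a countable set of levels. For generic payoffs, different actions have disjoint sets. With a probability that is bounded below, favorable noise keeps the greedy strategies in place until the earlier Q-values have been nearly forgotten. The next action to be abandoned must then either undershoot by a definite amount, or leave at one of its own levels. Two actions of the same row cannot leave at the same level, and large undershoots can occur only finitely often.

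\section{Conclusion}\label{sec:conc}
For generic parameters, the convergence observed in Q-learning pricing experiments is a theorem, and it does not depend on machine precision. It is a consequence of the update rule and of summable exploration. It occurs in games of any strategic structure, whether or not the limit is an equilibrium. The fact that simulated algorithms have converged is thus no evidence that they have learned to best respond.

Three questions remain open. First, the proof does not decide whether a given parameter, such as the benchmark of \cite{calvano}, belongs to $\Theta^*$. In particular, I do not know whether exceptional discount factors really occur in Proposition \ref{prop:generic}. Second, the bound $N$ of Proposition \ref{prop:bound} comes from a compactness argument and is not explicit. Third, when transitions are random and payoffs carry no noise, I have proved that switches have zero frequency, but not that they are finite in number.

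\appendix
\section*{Appendices}
\section{Logit price competition}\label{app:logit}
\begin{proof}[Proof of Corollary \ref{cor:logit}]
Let $U_i$ be the space of functions of the price profile, and take $\Theta^*$ from the proof of Theorem \ref{thm:det}. It is open and contains every regular parameter. The pairs $(\gamma,\mu)$ whose parameter lies in $\Theta^*$ form an open set, and it remains to show that this set has full measure.

As a function of $z=1/\mu$, the profit function \eqref{eq:logit} extends to a real-analytic map $z\mapsto u_i^z$ on all of $\R$. Its value at $z=0$ is $h_i=(p_i-c_i)/(n+1)$, which is a label. Apply Proposition \ref{prop:generic} with this label, and let $\gamma$ lie outside the countable sets obtained for the $n$ firms.

For each exceptional subspace of firm $i$, choose a linear form $\varphi$ that vanishes on it and has $\varphi(h_i)=1$. The analytic function $z\mapsto\varphi(u_i^z)$ is not identically zero, so it has countably many zeros. Hence all the firms are regular for all but countably many $\mu$. Fubini's theorem concludes the proof.
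\end{proof}

\section{Omitted proofs}
\begin{proof}[Proof of Lemma \ref{lem:budget}]
(a) Let $\Phi_t=\sum_o\big(\sum_bQ_t(o,b)-V_t(o)\big)$. In period $t$, the entry played moves from $V_t(o_t)-g_t$ to $q_t$, and the maximum of its row moves from $V_t(o_t)$ to $q_t+d_t$. Hence $\Phi_{t+1}-\Phi_t=g_t-d_t$. Since $|\Phi_t|\le B|O_i||A_i|$, we get $\sum_td_t\le G+2B|O_i||A_i|$.

(b) Only row $o_t$ changes. Let $\bar m_t=\max_{b\ne a_t}Q_t(o_t,b)$, so that $d_t=\max\{\bar m_t-q_t,0\}$. If $a_t$ is a maximizer, then $\bar m_t=m_t(o_t)$. If not, then $Q_t(o_t,a_t)\le m_t(o_t)$ and $\bar m_t=V_t(o_t)$. In both cases $m_t(o_t)\le\bar m_t\le m_t(o_t)+g_t$. After the update,
\begin{equation}\label{eq:second}
\bar m_t-d_t=\min\{q_t,\bar m_t\}\le m_{t+1}(o_t)\le\bar m_t.
\end{equation}
Therefore $-d_t\le m_{t+1}(o_t)-m_t(o_t)\le g_t$.

(c) The entry $(o,a_t)$ is not updated in periods $t',\dots,t-1$, so
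\[
V_t(o)=Q_{t'}(o,a_t)+g_t\le\bar m_{t'}+g_t.
\]
By \eqref{eq:second}, $m_t(o)=m_{t'+1}(o)\ge\bar m_{t'}-d_{t'}$. Hence $0\le V_t(o)-m_t(o)\le d_{t'}+g_t$.

(d) The right-hand side of \eqref{eq:update} equals $(F_{x_t}V_t)(o_t)-(1-\alpha)g_t$. So $V_{t+1}$ and $F_{x_t}V_t$ differ only in coordinate $o_t$, and by at most $\zeta+e_t$. Suppose that $\|V_t-W\|\le K$ for some vector $W$ and some $K\ge\zeta/(1-\rho)$. In coordinate $o_t$, the vectors $V_{t+1}$ and $F_{x_t}W$ then differ by at most $\rho K+\zeta+e_t\le K+e_t$. In the other coordinates they differ by at most $K$. The claim follows by induction.
\end{proof}

Parts (a), (b) and (c) do not use the update rule. They hold for any stored values in $[-B,B]$, and in particular with noisy payoffs.

\begin{proof}[Proof of Lemma \ref{lem:maps}]
If two vectors are at distance at most $\delta$, so are their images under $F_x$. In the updated coordinate the images differ by at most $\rho\delta$. Suppose that a path $w$ ends at an observation in $O(w)$. Then $F_w$ reads and writes only coordinates in $O(w)$, and it updates each of them. It is therefore a contraction of $\R^{O(w)}$ with modulus $\rho$.

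This applies to loops and proves (a). By passing to the limit, it applies also to words.

For (b), the coefficients of $F_x$ are polynomials in $\gamma$. On $\R^{O(y)}$, write $F_yV=\mathbf M(\gamma)V+\mathbf N(\gamma)u$. The fixed point is $(I-\mathbf M(\gamma))^{-1}\mathbf N(\gamma)u$, and the inverse exists for every $\gamma\in[0,1)$ by the contraction property.

For (c), let $O^*$ be the set of observations that belong to infinitely many $O(w_k)$. After finitely many words are dropped, every outcome starts and ends at an observation in $O^*$. All the remaining maps act on $\R^{O^*}$ and preserve the closed ball of radius $\|u\|/(1-\gamma)$ around $0$. The remaining words can be grouped into consecutive blocks $w$ with $O(w)=O^*$. Each block multiplies the distance to the ball by at most $\rho$, and no word increases it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
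Let $\Gamma$ be the set of $\gamma\in[0,1)$ at which $h$ balances some chain.

\textit{Step 1: small discount factors are not in $\Gamma$.} Let $H=\|h\|$, and let $\delta>0$ be the least distance between the labels of two actions. Suppose that $6\gamma H<\delta$. As $\delta\le2H$, this gives $\gamma<1/3$.

Suppose that $h$ balances a chain at $o$ with the vector $V$, and put $\ell=V(o)$. Define $O^*$ as in the previous proof. By Lemma \ref{lem:maps}(c), after enough words all the coordinates in $O^*$ lie in $[-3H,3H]$, and only these coordinates are used. Each later update preserves this bound.

For large $k$, every update at $o$ in $w_k$ therefore moves coordinate $o$ toward a point of the interval
\[
J_k=[h(b_k)-3\gamma H,\ h(b_k)+3\gamma H].
\]
It multiplies the distance from this coordinate to $J_k$ by at most $1-\alpha$. The other updates do not affect the coordinate. Since $w_k$ contains an update at $o$, the whole word multiplies the distance by at most $1-\alpha$. For symbols $y^\infty$, this follows by passing to the limit.

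The coordinate equals $\ell$ both before and after $w_k$, so $\ell\in J_k$. In the same way $\ell\in J_{k+1}$. But these two intervals are disjoint. Hence $\Gamma$ does not meet $[0,\delta/(6H))$.

If the player has a single observation, each update in $w_k$ multiplies $V(o)-h(b_k)/(1-\gamma)$ by $\rho$. Balance then requires $\ell=h(b_k)/(1-\gamma)$ for every $k$, which is impossible. In this case $\Gamma$ is empty.

\textit{Step 2: reduction to finite systems.} A \textit{prefix} $c$ consists of an observation $o$ and the first $k$ words of a chain at $o$. There are countably many prefixes. By Lemma \ref{lem:maps}(b), the first $k$ equations of \eqref{eq:balance} have the form
\[
\mathbf M_c(\gamma)V+\mathbf N_c(\gamma)u=0,
\]
where the entries of the matrices are rational functions with no pole in $[0,1)$. Let $E_c(\gamma)$ be the linear space of those $u\in\R^X$ for which this system has a solution $V$.

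Fix a chain and $\gamma$. The solution spaces in $(V,u)$ of its successive prefixes form a decreasing sequence of subspaces of a finite-dimensional space. This sequence is eventually constant. It follows that $u$ balances the chain if and only if $u\in E_c(\gamma)$ for every prefix $c$ of the chain. It also follows that the set of such $u$ equals $E_c(\gamma)$ for some prefix $c$.

\textit{Step 3: $\Gamma$ is countable.} We have $h\in E_c(\gamma)$ if and only if the matrix $\mathbf M_c(\gamma)$ and the augmented matrix $\big(\mathbf M_c(\gamma)\mid\mathbf N_c(\gamma)h\big)$ have the same rank. Each minor of these matrices either vanishes identically or has finitely many zeros. Let $Z$ be the countable set of all zeros of minors of the second kind, over all prefixes. Outside $Z$, whether $h\in E_c(\gamma)$ does not depend on $\gamma$.

Suppose that $h$ balances a chain at some $\gamma\notin Z$. By Step 2, it balances the same chain at every $\gamma'\in[0,1)\setminus Z$. Some such $\gamma'$ is less than $\delta/(6H)$, which contradicts Step 1. Thus $\Gamma\subseteq Z$.

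Finally, let $\gamma\notin\Gamma$. By Step 2, the payoff functions that balance a given chain form one of the countably many spaces $E_c(\gamma)$. By the definition of $\Gamma$, that space does not contain $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Suppose that the claim fails. For every $r$, there is then a window of $r$ stretches in a $(B,G_r,1/r)$-run, whose $j$-th stretch is $L_j$-simple and whose cost is at most $1/r$. By a diagonal argument, pass to a subsequence of values of $r$ along which the following hold.
\begin{itemize}
\item For each player, the vectors $V_t$ and $m_t$ at the start of the window converge.
\item For each $j$, the $j$-th stretch is either eventually a fixed path, or eventually $vy^{k(r)}z$ with $v,y,z$ fixed and $k(r)\to\infty$. Let $\hat w_j$ be the fixed path in the first case, and the word $vy^\infty z$ in the second.
\item For each $j$, the set of pairs $(i,o)$ such that $i$ switches at $o$ in the first period of the $j$-th stretch is eventually constant.
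\end{itemize}
The sets in the last item are nonempty, so some pair $(i,o)$ belongs to infinitely many of them. Let $j_1<j_2<\dots$ be all the indices for which it does. From now on consider only player $i$. Let $V$ and $m$ be her two limit vectors.

Fix $j$. By Lemma \ref{lem:budget}(d), Lemma \ref{lem:maps}(a) and nonexpansiveness, her vector of row maxima at the start of the $j$-th stretch converges to $F_{\hat w_1\dots\hat w_{j-1}}V$.

Let $k\ge2$, and let $t$ be the first period of stretch $j_k$. Her previous visit to $o$ lies in the window, because she observes $o$ in stretch $j_1$. By Lemma \ref{lem:budget}(b) and (c), $V_t(o)$ is within $2/r$ of the second highest entry of row $o$ at the start of the window. In the limit,
\begin{equation}\label{eq:limit}
(F_{\hat w_1\dots\hat w_{j_k-1}}V)(o)=m(o)\qquad\text{for all }k\ge2.
\end{equation}

For $k\ge2$, put $w_k=\hat w_{j_k}\dots\hat w_{j_{k+1}-1}$. For large $r$, this word has the same set of outcomes as the corresponding stretches. The player observes $o$ in their first period, and does not switch at $o$ again until stretch $j_{k+1}$. Hence $w_2,w_3,\dots$ is a chain at $o$. By \eqref{eq:limit}, her payoff function balances it, with the vector $F_{\hat w_1\dots\hat w_{j_2-1}}V$. This contradicts regularity.
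\end{proof}

Two of the remaining proofs use L\'evy's zero--one law. If $\mathcal F_t$ is the history before period $t$, and $E$ is an event determined by the whole history, then $\mathbb{P}(E\mid\mathcal F_t)\to\mathbf 1_E$ almost surely. In particular, $\mathbb{P}(E)=1$ if these conditional probabilities are bounded below by a positive constant for all large $t$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix a history, and let $a^*$ be the current greedy profile. Some player $i$ has an action $b$ with $u_i(b,a^*_{-i})>u_i(a^*)$. As long as the greedy profile remains $a^*$, she tries $b$ with probability $\varepsilon_t/|A_i|$ in period $t$. So, almost surely, either the greedy profile changes or she tries $b$ infinitely often.

Until the greedy profile changes, the others play $a^*_{-i}$ at each trial with conditional probability at least $1/|A|$. The profile $a^*$ also has probability at least $1/|A|$ in each period. Hence, with probability at least $|A|^{-2k}$, one of two things happens. Either the greedy profile changes, or the next $k$ trials all meet $a^*_{-i}$ and the $k$ periods after the last of them are all $a^*$.

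In the second case, the Q-values of $b$ and $a^*_i$ end within $2B(1-\alpha_i)^k$ of $u_i(b,a^*_{-i})$ and $u_i(a^*)$, where $B$ bounds the tables and payoffs. For a large enough $k$, which does not depend on the history, $a^*_i$ is then no longer greedy. By L\'evy's law, there is almost surely a change after any given period.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Take $r$ from Lemma \ref{lem:window} with $L_j=\lceil2(j+1)/\kappa\rceil$. Put $\zeta=1/r$ and $L=L_r$, and let $C$ be as in \eqref{eq:C}. Consider a run with periods $0,\dots,T-1$. Call a period $t\le T-L$ \textit{busy} if, for every $l\in\{1,\dots,L\}$, the interval $[t,t+l)$ contains at least $\kappa l/2$ switches.

A busy period $t$ is a switch, and $[t,t+L_j)$ contains at least $j+1$ switches for each $j\le r$. So the $j$-th stretch from $t$ has length at most $L_j$, and the first $r$ stretches lie in $[t,t+L)$. By Lemma \ref{lem:window}, this interval costs more than $1/r$. Each period lies in at most $L$ such intervals, so there are at most $rLC$ busy periods.

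Now scan the run from $t=0$, for as long as $t\le T-L$. If $t$ is busy, advance by one period. Otherwise, advance over an interval $[t,t+l)$ with $l\le L$ that has fewer than $\kappa l/2$ switches. This shows that the run has at most $\kappa T/2+rLC+L$ switches. For large $T$ this is at most $\kappa T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
For each outcome $x$, fix a countable dense subset $D_x$ of the support of $\nu_x$. By Assumption \ref{ass:noise}, there are $\Delta>0$ and points $\bar\xi(x)\in D_x$ such that $\bar\xi^i(x)\ge\underline\xi^i(x)+4\Delta$ for all $i$ and $x$. A \textit{marked outcome} is a pair $(x,\xi)$ with $\xi\in D_x$. Its map $F^i_{(x,\xi)}$ is defined with the payoff $u_i(x)+\xi^i$.

\textit{Step 1: levels.} Fix a strategy profile $\sigma$ and a state $s$. A $\sigma$-path is a path whose actions are those prescribed by $\sigma$. In the Markov chain on $S$ induced by $\sigma$, choose a closed communicating class $R$ that can be reached from $s$. Choose a $\sigma$-path $v$ from $s$ to some $s^*\in R$, and a $\sigma$-loop $y$ at $s^*$ that visits every state of $R$. Mark each outcome $x$ of $v$ and $y$ with $\bar\xi(x)$. None of these choices depends on $u$.

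Let $\bar V^i$ be the fixed point of $F^i_y$ on $\R^{o_i(R)}$. Every marked $\sigma$-path $w$ from $s^*$ stays in $R$. For $o\in o_i(R)$, define
\[
\lambda_w(i,o)=(F^i_w\bar V^i)(o),\qquad f(i,o)=\inf_w\lambda_w(i,o),
\]
where $w$ ranges over these finite paths, including the empty one. Call all these numbers \textit{levels of the action $\sigma_i(o)$ at $(i,o)$}. As $\sigma$ and $s$ vary, each action receives countably many levels at $(i,o)$. Each level is a Lipschitz function of $u_i$, with constant $1/(1-\gamma_i)$.

Add $c>0$ to the payoff of player $i$ at all outcomes at which she observes $o$ and plays $b$. This does not change the levels at $(i,o)$ of any other action. For a profile with $\sigma_i(o)=b$, the difference $W$ between the new and the old vectors evolves under the same maps, with payoff $c$ at observation $o$ and $0$ elsewhere. These maps preserve the closed set $\{W\ge0,\ W(o)\ge c\}$. That set therefore contains the difference of the fixed points and all its images. So every level of $b$ at $(i,o)$ rises by at least $c$.

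It follows that the set of $u_i\in U_i$ at which a given level of $b$ equals a given level of another action is closed, and meets each line in one fixed direction at most once. It is thus null. Fix $u$ outside all these null sets, so that
\begin{equation}\label{eq:disjoint}
\text{two different actions have no common level at any }(i,o).
\end{equation}

\textit{Step 2: a local estimate.} Suppose for now that nobody explores. Fix $B$ so large that tables bounded by $B$ remain bounded by $B$. Let $M=\sum_i|O_i|$, and regard $m_t=(m^i_t(o))_{i,o}$ as a point of $[-B,B]^M$. Call a period a \textit{change} if some greedy action changes in it. If a player's greedy action does not change, her vector $m^i_t$ stays the same and $V^i_t$ follows the affine map of the realized payoff. If it does change, then $q_t=m_t(o_t)-d_t$ for that player.

\textit{Claim.} For each $\ell\in[-B,B]^M$, there are $\eta,\pi>0$ with the following property. Start from any state, and any tables bounded by $B$ with $\|m_0-\ell\|<\eta$. Then, with probability at least $\pi$, either there are finitely many changes or some undershoot is at least $\eta$.

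To prove the claim, call $(\sigma,s)$ \textit{firm} if $\ell_i(o)\le f(i,o)$ for all $i$ and all $o\in o_i(R)$. Otherwise call it \textit{loose}, and choose a marked path $w$ such that $\lambda_w(i,o)<\ell_i(o)$ for some $(i,o)$. Consider the following numbers, for all $i$ and $o\in o_i(R)$:
\begin{itemize}
\item $f(i,o)-\ell_i(o)$, for the firm pairs;
\item $\lambda_{w'}(i,o)-\ell_i(o)$, for the loose pairs and all initial segments $w'$ of their chosen paths.
\end{itemize}
There are finitely many of them. Choose $\tau>0$ such that each of them is either zero or greater than $4\tau$ in absolute value. Put
\[
\eta=\min\Big\{\frac{\tau}{M+2},\ \Delta\min_i\alpha_i\Big\},\qquad
\tau'=\min\Big\{\Delta,\ \frac{\tau}{2}\min_i(1-\gamma_i)\Big\}.
\]
Choose $k$ such that $F^i_{vy^k}V$ is within $\tau/2$ of $\bar V^i$ on $o_i(R)$, for all $(\sigma,s)$, all $i$ and all $\|V\|\le B$. The \textit{script} of $(\sigma,s)$ is the marked path $vy^k$ if the pair is firm, and $vy^kw$ if it is loose.

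Period $t$ \textit{follows} the marked outcome $(x,\xi)$ if $x_t=x$ and $\|\xi_t-\xi\|\le\tau'$. Following a marked outcome perturbs its update by at most $\alpha_i\tau'$. By the induction in the proof of Lemma \ref{lem:budget}(d), these perturbations accumulate to at most $\tau'/(1-\gamma_i)\le\tau/2$.

Divide time into \textit{rounds}, each of which ends with the next change. In each of the first $M+1$ rounds, take the script of the greedy profile and the state at the start of the round. \textit{Request} that successive periods follow this script, until the script or the round ends. No requests are made in the rest of the round.

There is one exception. Suppose that, in a period of the part $vy^k$, following the script could change the greedy action of some player $i$. Then request instead the same outcome $x$ with $\xi^i_t\le\underline\xi^i(x)+\Delta$, and make no further requests. In this case some noise of at least $\underline\xi^i(x)+3\Delta$ gives $q_t\le m_t(o_t)$. The requested noise therefore gives an undershoot of at least $2\alpha_i\Delta\ge\eta$.

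Each request is determined by the past. It belongs to a finite list of events, each of which has positive probability given the state and the actions. So it is met with conditional probability at least some $p>0$. There are at most $(M+1)K$ requests, where $K$ is the greatest length of a script. Hence all of them are met with probability at least $\pi=p^{(M+1)K}$.

Suppose that all requests are met, that there are infinitely many changes, and that all undershoots are less than $\eta$. Then the exception never applies, and no change occurs in a part $vy^k$. By Lemma \ref{lem:budget}(b), $\|m_t-\ell\|\le(M+2)\eta\le\tau$ throughout the first $M+1$ rounds. Consider one of these rounds. At the end of its part $vy^k$, each $V^i_t$ is within $\tau$ of $\bar V^i$ on $o_i(R)$. Let $(i,o)$ be any pair whose greedy action changes at the end of the round, and let $q$ be the value then stored.
\begin{enumerate}
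\item Suppose that $(\sigma,s)$ is firm. Since the end of the script, play has followed a $\sigma$-path from $s^*$. Almost surely each noise vector lies in the closure of the corresponding set $D_x$. By continuity and nonexpansiveness, $q\ge f(i,o)-\tau$. Also $q\le m^i_t(o)\le\ell_i(o)+\tau$. So $0\le f(i,o)-\ell_i(o)\le2\tau$, and the choice of $\tau$ gives $\ell_i(o)=f(i,o)$.

\item Suppose that $(\sigma,s)$ is loose. If the whole script were completed without a change, some row maximum would end more than $3\tau$ below the corresponding coordinate of $\ell$. It would then be below the second highest entry of its row, which is impossible. So the round ends with the last period of some initial segment $w'$ of $w$. Then $|q-\lambda_{w'}(i,o)|\le\tau$ and $|q-m^i_t(o)|<\eta$. Hence $|\lambda_{w'}(i,o)-\ell_i(o)|\le3\tau$, and the choice of $\tau$ gives $\ell_i(o)=\lambda_{w'}(i,o)$.
\end{enumerate}
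In both cases, $\ell_i(o)$ is a level of the action that is abandoned. In $M+1$ rounds, some pair $(i,o)$ changes at least twice. Its first two changes abandon different actions, which contradicts \eqref{eq:disjoint}. This proves the claim.

\textit{Step 3: conclusion.} Finitely many of the open balls given by the claim cover $[-B,B]^M$. Take the least $\eta$ and the least $\pi$ among them. With these constants, the conclusion of the claim holds from every state and all tables bounded by $B$.

Let $E$ be the event that there are finitely many changes. Let $E_T$ be the event that some undershoot in a period $t\ge T$ is at least $\eta$. By the Markov property, $\mathbb{P}(E\cup E_T\mid\mathcal F_t)\ge\pi$ for all $t\ge T$. L\'evy's law gives $\mathbb{P}(E\cup E_T)=1$ for every $T$. The undershoots are summable by Lemma \ref{lem:budget}(a), so $\bigcap_TE_T$ is empty. Hence $\mathbb{P}(E)=1$. Since $B$ can be taken arbitrarily large, greedy play converges almost surely from every initial condition.

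Finally, restore exploration. Couple the process with the greedy process that starts from its position in period $T$, so that the two agree until somebody explores. They agree forever with probability at least $1-n\sum_{t\ge T}\varepsilon_t$. This tends to one as $T\to\infty$, so the algorithms converge almost surely.
\end{proof}

\end{document}
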